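\documentclass[pra,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Finite-time quench dynamics of two harmonically trapped interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two atoms in a three-dimensional isotropic trap whose contact interaction is switched off over a time $\tau$. For $\tau=0$ their mean separation is known to diverge logarithmically. We determine what replaces this divergence for short ramps in which the scattering length reaches zero from below as $|t|^{\alpha}$, for every $\alpha>0$ and every interacting initial s-wave eigenstate. For $\alpha<1/2$ the separation is still infinite, although the quench is continuous. For $\alpha=1/2$ it is finite and grows as $\tau^{-1/2}$. For $\alpha>1/2$ it grows as $\ln(1/\tau)$, with a coefficient proportional to $\alpha/(2\alpha-1)$. All leading coefficients are obtained exactly. For a linear approach to zero from the unitary ground state we find the whole oscillation in closed form, including the constant term. We also solve one family of ramps at arbitrary speed, and show that the logarithmic law holds for a sudden quench of a finite-range interaction.
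\end{abstract}
\maketitle

\section{Introduction}

How a quantum system responds to a rapid change of its Hamiltonian is a question common to condensed matter, nuclear and atomic physics. The change is usually modelled as instantaneous, and in a many-body system the error this introduces is hard to assess. Trapped few-atom systems allow it to be assessed exactly. They can be prepared with a definite atom number~\cite{serwane}, their s-wave scattering length $a_{\rm s}$ can be swept using a Feshbach resonance~\cite{chin}, and the separation of a single pair can be measured~\cite{guan}.

Using the two-body eigenstates of Ref.~\cite{busch}, Kerin and Martin found that the mean separation $\langle r(t)\rangle$ diverges logarithmically after a sudden quench from unitarity to $a_{\rm s}=0$~\cite{km20}. By truncating a sum they estimated an amplitude of about seven oscillator lengths. They later found the same divergence for three bodies~\cite{km22} and for other initial scattering lengths~\cite{km23}. Reference~\cite{km23} applies the dynamic sweep theorem~\cite{tan} with the contact held fixed, and concludes that the divergence is absent whenever the quench is not instantaneous. In Fermi gases the energy released by a ramp to $a_{\rm s}=0$ is known to depend on the ramp rate~\cite{regal,chiofalo}. Ramps have also been treated perturbatively~\cite{huang}, and the related insertion of a barrier into a box has been treated numerically~\cite{baek}. The closest analytic work concerns power-law ramps \emph{away} from $a_{\rm s}=0$ in free space. There Qi, Shi and Zhai identified the special role of $a_{\rm s}\propto\sqrt t$~\cite{qi}, and Sharell and Enss solved the equation for the pair amplitude by series~\cite{sharell}. None of these works determines the separation after a ramp to zero.

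In this paper we determine it, following the contact through to the end of the ramp. If $a_{\rm s}$ vanishes as $|t|^\alpha$ there are three regimes, given by Eqs.~(\ref{eq:res1}), (\ref{eq:res2}) and (\ref{eq:res3}). The first shows that a finite ramp time does not in general remove the divergence. The other two replace the cut-off estimate by asymptotically exact laws. For the quench of Ref.~\cite{km20}, carried out with a finite final slope, the result is the elementary expression~(\ref{eq:closed}).

\section{Overview of the Two-Body Problem}

We consider two distinguishable particles of reduced mass $\mu$ in a trap of frequency $\omega$. The centre of mass decouples. We set $\hbar=\mu=\omega=1$, so that lengths are in units of $a_{\rm ho}=\sqrt{\hbar/\mu\omega}$. For a relative s-wave state $\psi$, the function $u=\sqrt{4\pi}\,r\psi$ obeys
\begin{equation}
i\partial_t u=-\tfrac12\partial_r^2u+\tfrac12r^2u,\qquad \partial_ru(0,t)=g\,u(0,t),\qquad g=-1/a_{\rm s}.
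\label{eq:H}
\end{equation}
Unitarity is $g=0$, and the non-interacting limit is the condition $u(0,t)=0$. Below, $\|\cdot\|$ is the norm of $L^2(0,\infty)$.

The initial state $u_0$ is any real normalized eigenstate with finite $g$. It is a parabolic cylinder function~\cite{busch}, so it is smooth and decays rapidly with all its derivatives. Its boundary value $q_0=u_0(0)$ is non-zero, and $4\pi q_0^2$ is Tan's contact~\cite{tan}. The unitary ground state is $u_0=q_0e^{-r^2/2}$ with $q_0^2=2/\sqrt\pi$.

In the unitary and non-interacting limits the evolution is given by the even and odd parts of the oscillator propagator. For $0<t<\pi$,
\begin{equation}
\begin{Bmatrix}u^{\rm uni}(r,t)\\ u^{\rm non}(r,t)\end{Bmatrix}
=\sqrt{\frac{2}{\pi i\sin t}}\int_0^\infty e^{\frac i2(r^2+x^2)\cot t}
\begin{Bmatrix}\cos(rx/\sin t)\\ -i\sin(rx/\sin t)\end{Bmatrix}u(x,0)\,dx .
\label{eq:mehler}
\end{equation}
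Hence, if the particles do not interact for $t>0$,
\begin{equation}
\langle r(t)\rangle=\frac2\pi|\sin t|\int_0^\infty|B(k)|^2\frac{dk}{k},\qquad
B[h](k)=k\int_0^\infty e^{\frac i2x^2\cot t}h(x)\sin kx\,dx,
\label{eq:rB}
\end{equation}
where $B=B[u(\cdot,0)]$. Throughout, the observation time $t$ is fixed with $\sin t\neq0$. Parseval's theorem, before and after an integration by parts, gives
\begin{equation}
\int_0^\infty|B[h]|^2\frac{dk}{k^2}=\frac\pi2\|h\|^2,\qquad
\int_0^\infty|B[h]-h(0)|^2dk=\frac\pi2\|h'+ixh\cot t\|^2 .
\label{eq:parseval}
\end{equation}
For a sudden quench $B=B[u_0]$ tends to $q_0$ at large $k$. This is Tan's momentum tail, and it produces the divergence of Ref.~\cite{km20}. By Eq.~(\ref{eq:parseval}) the finite part
\begin{equation}
R(t)=\lim_{M\to\infty}\left[\frac1{q_0^2}\int_0^M|B[u_0]|^2\frac{dk}k-\ln M\right]
\label{eq:R}
\end{equation}
exists.

While the interaction is on, the trap can be removed by Niederer's transformation~\cite{niederer}. If $\ddot L=-L$ and $L>0$, we write
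\begin{equation}
u(r,t)=L^{-1/2}e^{i\dot Lr^2/2L}\,w(r/L,s),\qquad ds=dt/L^2 .
\label{eq:lens}
\end{equation}
Then $i\partial_sw=-\frac12w''$ and $w'(0,s)=Gw(0,s)$, with $G=gL$. For constant $G\geq0$ a complete set of states is
\begin{equation}
\varphi_k(x)=\sqrt{\frac2\pi}\,\frac{k\cos kx+G\sin kx}{\sqrt{k^2+G^2}},\qquad k>0.
\label{eq:phik}
\end{equation}
Let $U_G(T)$ be the corresponding evolution operator. Its kernel between $0$ and $x$ is
\[
K_G(x;T)=\frac1\pi\int_{-\infty}^\infty \frac{k}{k+iG}\,e^{ikx-ik^2T/2}dk .
\]
Writing $(k+iG)^{-1}=-i\int_0^\infty e^{iky-Gy}dy$ for $G>0$, we obtain
\begin{equation}
K_0(x;T)=\sqrt{\frac2{\pi iT}}\,e^{ix^2/2T},\qquad
K_G(x;T)=-\int_0^\infty e^{-Gy}\,\partial_xK_0(x+y;T)\,dy .
\end{equation}
Two bounds follow for $G>0$, the second after an integration by parts in $x$:
\begin{equation}
|K_G(0;T)|\leq\frac1{G^2T^{3/2}},\qquad
\big|[U_G(T)h](0)\big|\leq\frac{|h(0)|+\int_0^\infty|h'|\,dx}{G\,T^{1/2}} .
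\label{eq:disp}
\end{equation}

\section{Quench Dynamics}

The system is in the state $u_0$ at $t=-\tau$ and is non-interacting for $t\geq0$. In between we take $g(t)=F(-t/\tau)$. The profile $F$ is any real, twice continuously differentiable function on $(0,1]$ such that $F(1)$ is the initial value of $g$ and
\begin{equation}
\lim_{y\to0}y^\alpha F(y)=\kappa>0,\qquad |F'(y)|\leq Cy^{-\alpha-1}.
\label{eq:ramp}
\end{equation}
Thus $a_{\rm s}\simeq-\kappa^{-1}(|t|/\tau)^\alpha$ at the end of the ramp. For example, a linear sweep of the magnetic field from a resonance to its zero crossing, with background scattering length $a_{\rm bg}>0$, has $F=(1-y)/(a_{\rm bg}y)$ and $\alpha=1$. We take $\tau$ small. The letter $C$ denotes positive constants which may depend on $F$, $u_0$ and the observation time, but not on $\tau$.

We use Eq.~(\ref{eq:lens}) with $L=\cos t$ and $s=\tan t$. The ramp occupies $-\sigma\leq s<0$, where $\sigma=\tan\tau$, and $w=u$ at $s=0$. With $\bar g(s)=\kappa(\tau/|s|)^\alpha$,
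\begin{equation}
|G|\leq C\bar g,\qquad |dG/ds|\leq C\bar g/|s|,\qquad G\geq\bar g/C\quad\text{for }|s|\leq\tau/C .
\label{eq:Gb}
\end{equation}
Moreover $G/\bar g\to1$ as $|s|/\tau\to0$, uniformly in $\tau$. The initial function $w_{\rm in}=w(\cdot,-\sigma)$ is smooth and rapidly decaying, uniformly in $\tau$, and tends to $u_0$ as $\tau\to0$.

The central quantity is the pair amplitude $q(s)=w(0,s)$. The energy form $\frac12\|w'\|^2+\frac12G|q|^2$ has a fixed domain and is twice continuously differentiable in $s<0$. For such forms the Schr\"odinger equation has a unique solution, which is continuous in the energy norm and obeys the boundary condition at all times~\cite{kisynski}. In particular $q$ is continuous for $s<0$. The sweep theorem~\cite{tan} states that the energy changes at the rate $\frac12|q|^2dG/ds$, and so
\begin{equation}
\|w'(s)\|^2\leq C+C\bar g(s)|q(s)|^2+C\int_{-\sigma}^s\bar g\,|q|^2\frac{ds'}{|s'|}.
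\label{eq:energy}
\end{equation}

For any constant $G_*\geq0$, Duhamel's formula reads
\begin{equation}
w(x,s)=[U_{G_*}(s+\sigma)w_{\rm in}](x)-\frac i2\int_{-\sigma}^sK_{G_*}(x;s-s')\,[G(s')-G_*]\,q(s')\,ds' .
\label{eq:duhamel}
\end{equation}
With $G_*=0$ and $x=0$ this is an Abel equation of the kind used in Refs.~\cite{qi,sharell},
\begin{equation}
q(s)=f(s)-\lambda\int_{-\sigma}^s\frac{G(s')q(s')}{\sqrt{s-s'}}\,ds',\qquad\lambda=\frac{e^{i\pi/4}}{\sqrt{2\pi}},
\label{eq:abel}
\end{equation}
where $f(s)=[U_0(s+\sigma)w_{\rm in}](0)$. The cosine transform of $w_{\rm in}$ is bounded by $C/(1+k^2)$. It follows that $|f(s)-f(s')|\leq C|s-s'|^{1/2}$ and $f=q_0+O(\sqrt\tau)$. We shall also need
\begin{equation}
Y(s)=f(0)-\lambda\int_{-\sigma}^s|s'|^{-1/2}G(s')q(s')\,ds' .
\label{eq:Y}
\end{equation}
This is the pair amplitude that would be found at time $0$ if the system were returned to unitarity at time $s$.

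\subsection{Pair Amplitude}

\emph{The case $\alpha<1/2$.} Since $|s'|\geq s-s'$, the integral operator in Eq.~(\ref{eq:abel}) has norm at most $C\sqrt\tau$ on bounded functions. For small $\tau$, Eqs.~(\ref{eq:energy}), (\ref{eq:abel}) and (\ref{eq:Y}) therefore give
\begin{equation}
|q|\leq C,\qquad\|w'\|^2\leq C\bar g,\qquad|Y(s)-Y(0)|\leq C|s|^{1/2}\bar g,\qquad Y(0)=q_0+O(\sqrt\tau).
\label{eq:b1}
\end{equation}
The contact survives to the end of the ramp.

\emph{The case $\alpha=1/2$.} Put $\varepsilon=\kappa\sqrt\tau$, $|s|=\sigma e^{-\rho}$ and $m(\rho)=G/\bar g$. The function $m$ is bounded and tends to $1$. Equations~(\ref{eq:abel}) and (\ref{eq:Y}) become
\begin{align}
q-Y&=f(s)-f(0)-\lambda\varepsilon\int_0^\rho\left[(1-e^{\rho'-\rho})^{-1/2}-1\right]mq\,d\rho',\label{eq:m1}\\
\frac{dY}{d\rho}+\lambda\varepsilon mY&=-\lambda\varepsilon m\,(q-Y).\label{eq:m2}
\end{align}
Let $\nu=\frac12\varepsilon\,{\rm Re}\,\lambda$, and let $N$ be the maximum of $e^{\nu\rho'}|q|$ over $\rho'\leq\rho$. The square bracket in Eq.~(\ref{eq:m1}) is integrable and decays as $e^{\rho'-\rho}$, while $|f(s)-f(0)|\leq C\varepsilon e^{-\rho/2}$. Hence $|q-Y|\leq C\varepsilon(1+N)e^{-\nu\rho}$.

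Because $m\geq3/4$ outside a fixed interval, $|\exp(-\lambda\varepsilon\int_{\rho'}^\rho m)|\leq Ce^{-3\nu(\rho-\rho')/2}$. Integrating Eq.~(\ref{eq:m2}) then gives
\[
\Big|Y-f(0)\,e^{-\lambda\varepsilon\int_0^\rho m}\Big|\leq C\varepsilon(1+N)e^{-\nu\rho}.
\]
Together these bounds imply $N\leq C+C\varepsilon(1+N)$, so $N\leq C$ for small $\varepsilon$. Using Eq.~(\ref{eq:energy}), and dominated convergence in the variable $\varepsilon\rho$, we obtain
\begin{equation}
|q|\leq Ce^{-\nu\rho},\qquad\|w'\|^2\leq C\bar ge^{-2\nu\rho},\qquad
\lim_{\tau\to0}\varepsilon\int_0^\infty|Y|^2d\rho=\frac{q_0^2}{2\,{\rm Re}\,\lambda}=\sqrt\pi\,q_0^2 .
\label{eq:b2}
\end{equation}

\emph{The case $\alpha>1/2$.} The ramp now defines a length,
\begin{equation}
\ell=(\kappa\tau^\alpha)^{1/(2\alpha-1)},\qquad\text{so that}\qquad\bar g=\ell^{-1}(\ell^2/|s|)^\alpha .
\label{eq:ell}
\end{equation}
As $\tau\to0$ we have $\ell^2/\tau\to0$ and $\ell G(\ell^2y)\to{\cal G}(y)=|y|^{-\alpha}$ for each $y<0$. Put $\beta=\alpha-1/2$ and $\eta(s)=(\ell^2/|s|)^\beta$. In terms of Euler's beta function ${\rm B}$,
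\[
\int_{-\infty}^s\frac{\bar g(s')\,\eta(s')^{n-1}}{\sqrt{s-s'}}\,ds'={\rm B}(\tfrac12,n\beta)\,\eta(s)^n .
\]
The $n$th term in the iteration of Eq.~(\ref{eq:abel}) is thus at most $C(C\eta)^n\prod_{j=1}^n{\rm B}(\frac12,j\beta)$. The factors in the product tend to zero, so the series converges for all $\eta$. Hence $|q|\leq C_\zeta$ on $|s|\geq\zeta\ell^2$, for any $\zeta>0$. By dominated convergence $q(\ell^2y)\to q_0Q(y)$, where $Q$ is the iterated solution of
\[
Q(y)=1-\lambda\int_{-\infty}^y(y-y')^{-1/2}{\cal G}(y')Q(y')\,dy' .
\]
For ${\cal G}=|y|^{-\alpha}$ this is a series of the type found in Ref.~\cite{sharell},
\begin{equation}
Q(y)=\sum_{n=0}^\infty\left(-\lambda|y|^{-\beta}\right)^n\prod_{j=1}^n{\rm B}(\tfrac12,j\beta).
\label{eq:Q}
\end{equation}

The bound on the series gives no control as $s\to0$, where the coupling diverges. For $|s|\leq\zeta\ell^2$, with $\zeta$ small, we instead choose $G_*=G(s)$ in Eq.~(\ref{eq:duhamel}). Equation~(\ref{eq:Gb}) implies
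\[
|G(s')-G(s)|\leq C\bar g(s)\min\left(1,\frac{s-s'}{|s|}\right)\leq C\bar g(s)\frac{s-s'}{|s'|}.
\]
Equation~(\ref{eq:disp}) then yields
\begin{equation}
|G(s)q(s)|\leq\frac C{\sqrt\tau}+C\int_{-\sigma}^s\frac{|q(s')|}{|s'|\sqrt{s-s'}}\,ds',
\end{equation}
with $C$ independent of $\zeta$. Let $P$ be the maximum of $|Gq|$ on $[-\zeta\ell^2,s]$. The first term and the region $|s'|>\zeta\ell^2$ contribute at most $C_\zeta/\ell$. In the remaining region $|q|\leq CP\ell^{-2\beta}|s'|^\alpha$, which contributes at most $C\zeta^\beta P$. Fixing $\zeta$ so that $C\zeta^\beta\leq1/2$ gives $P\leq C/\ell$. Since $\bar g\,ds/|s|=d\bar g/\alpha$ in Eq.~(\ref{eq:energy}), we conclude that
\begin{equation}
|q|\leq C\min\left(1,\frac1{\ell\bar g}\right),\qquad
|Gq|+\|w'\|^2\leq C\min\left(\bar g,\frac1\ell\right),\qquad|Y-q_0|\leq C\eta .
\label{eq:b3}
\end{equation}
The last bound uses $\sqrt\tau\leq C\eta$, which follows from $\bar g(-\sigma)\geq1/C$.

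\subsection{Momentum Distribution}

We now convert these bounds into information about $B(k)$. In all three cases $|Gq|$ and $\|w'\|^2$ are at most $C|s|^{-1/2}$. Since $d\|xw\|/ds\leq\|w'\|$, we also have $\|xw\|\leq C$.

For any function $h(s)$, the group property of $U_0$ and the Hardy--Littlewood--Sobolev inequality~\cite{lieb} give
\begin{equation}
\left\|\int K_0(\cdot\,;-s)h(s)\,ds\right\|^2\leq\iint\frac{|h(s)||h(s')|}{|s-s'|^{1/2}}\,ds\,ds'\leq C\left(\int|h|^{4/3}ds\right)^{3/2}.
\label{eq:hls}
\end{equation}
Applied to Eq.~(\ref{eq:duhamel}) with $G_*=0$, this shows that $w(s)$ converges in norm as $s\to0$. The state $u(\cdot,0)$ at the end of the ramp is therefore well defined. It also shows that $\|u(\cdot,0)-u_0\|\to0$ as $\tau\to0$.

For any $s_*\in[-\sigma,0)$ we can write $u(\cdot,0)=W+\delta$, where
\begin{equation}
W=U_0(|s_*|)\,w(s_*),\qquad\delta(x)=-\lambda\int_{s_*}^0|s|^{-1/2}e^{ix^2/2|s|}\,Gq\,ds .
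\label{eq:split}
\end{equation}
Here $W(0)=Y(s_*)$, $\|W'\|=\|w'(s_*)\|$ and $\|xW\|\leq C$. We apply the second identity in Eq.~(\ref{eq:parseval}) to $W$, and the first identity with Eq.~(\ref{eq:hls}) to $\delta$. For every momentum shell $[K,2K]$ this gives
\begin{equation}
\frac1K\int_K^{2K}|B-Y(s_*)|^2dk\leq C\,\frac{1+\|w'(s_*)\|^2}K+CK\left(\int_{s_*}^0|Gq|^{4/3}ds\right)^{3/2}.
\label{eq:shell}
\end{equation}
Unless stated otherwise we take $s_*=-\min(\sigma,K^{-2})$. Physically, momenta of order $K$ record the pair amplitude a time $K^{-2}$ before the ramp ends.

\subsection{Particle Separation Expectation Value}

\emph{The case $\alpha<1/2$.} At fixed small $\tau$, Eq.~(\ref{eq:b1}) shows that both $|Y(s_*)-Y(0)|$ and the right-hand side of Eq.~(\ref{eq:shell}) are $O(K^{2\alpha-1})$ at large $K$. These errors, and their square roots, are summable over the shells $K=2^j$. Hence, as $r_{\max}\to\infty$,
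\begin{equation}
\int_0^{r_{\max}}r\,|u(r,t)|^2dr=\frac2\pi|Y(0)|^2\,|\sin t|\,\ln r_{\max}+O(1),\qquad\alpha<\tfrac12 .
\label{eq:res1}
\end{equation}
Since $Y(0)=q_0+O(\sqrt\tau)\neq0$, the mean separation is infinite, and so is the energy. This happens even though $a_{\rm s}$ goes to zero continuously over a non-zero time. The criterion proposed in Ref.~\cite{km23} is therefore not sufficient.

\emph{The case $\alpha=1/2$.} Consider the shells $K=2^j\sigma^{-1/2}$ with $j\geq0$, for which $\rho=2j\ln2$. By Eq.~(\ref{eq:b2}) the right-hand side of Eq.~(\ref{eq:shell}) is at most $C(K^{-1}+\varepsilon e^{-2\nu\rho})$, whose sum over $j$ is bounded uniformly in $\tau$. Across a shell $Y(-k^{-2})$ changes by at most $C\varepsilon e^{-\nu\rho}$. Thus
\[
\int_{\sigma^{-1/2}}^\infty|B(k)-Y(-k^{-2})|^2\frac{dk}k\leq C .
\]
The range $k<1$ and each shell between $1$ and $\sigma^{-1/2}$ contribute $O(1)$ to Eq.~(\ref{eq:rB}), which is $O(|\ln\tau|)$ in total. With $dk/k=d\rho/2$ and Eq.~(\ref{eq:b2}) we find, as $\tau\to0$,
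\begin{equation}
\langle r(t)\rangle=\frac{q_0^2\,|\sin t|}{\kappa\sqrt{\pi\tau}}\,[1+o(1)],\qquad\alpha=\tfrac12 .
\label{eq:res2}
\end{equation}

\emph{The case $\alpha>1/2$.} Here we can also obtain the constant term. It follows from four properties of the final state as $\ell\to0$:
\begin{enumerate}
\item[(i)] $\|u(\cdot,0)-u_0\|\to0$.
\item[(ii)] For some $0<\theta\leq1$ and all $1\leq K\leq1/\ell$, $\;K^{-1}\int_K^{2K}|B-q_0|^2dk\leq C[K^{-1}+(K\ell)^\theta]$.
\item[(iii)] $\int_0^\infty|B|^2dk\leq C/\ell$.
\item[(iv)] $B(p/\ell)\to q_0b(p)$ in mean square on bounded intervals of $p$, where $b$ does not depend on $u_0$ or $t$.
\end{enumerate}

Property (i) was shown above. For (ii) take $\theta=\min(2\beta,1/3)$. Equation~(\ref{eq:b3}) gives $|Gq|\leq C\ell^\theta|s|^{-(1+\theta)/2}$, so the last term of Eq.~(\ref{eq:shell}) is at most $C(K\ell)^{2\theta}$. If $K^{-2}\leq\sigma$, then $\|w'(s_*)\|^2/K$ and $|Y(s_*)-q_0|$ are at most $C(K\ell)^{2\beta}$. Otherwise $s_*=-\sigma$, and both are at most $C/K$.

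For (iii), the bound $\|w'(s)\|^2\leq C/\ell$ passes to the limit $s\to0$. Together with convergence in norm, it also makes the convergence of $w(s)$ uniform in $x$. Hence $u(0,0)=\lim q(s)=0$, and (iii) follows from Eq.~(\ref{eq:parseval}). The final energy is likewise at most $C/\ell$.

For (iv), take $s_*=-\min(\sigma,Z\ell^2)$ in Eq.~(\ref{eq:split}), with $Z$ fixed. The function $\ell Gq$ is bounded, and at $s=\ell^2y$ it converges pointwise to $q_0{\cal G}Q$. By Eq.~(\ref{eq:hls}), $\delta(\ell\xi)$ converges in $L^2(d\xi)$ to $q_0D_Z(\xi)$, where
\begin{equation}
D_Z(\xi)=-\lambda\int_{-Z}^0|y|^{-1/2}e^{i\xi^2/2|y|}\,{\cal G}(y)Q(y)\,dy .
\label{eq:D}
\end{equation}
The phase $e^{\frac i2\ell^2\xi^2\cot t}$ in Eq.~(\ref{eq:rB}) tends to one. By Eqs.~(\ref{eq:parseval}) and (\ref{eq:b3}), the mean square of $B[W](p/\ell)-q_0$ on a bounded interval is $O(Z^{-2\beta}+Z^{-\alpha})+o(1)$. Since $Z$ is arbitrary, the family $B(p/\ell)$ is Cauchy as $\ell\to0$. This proves (iv), with
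\begin{equation}
b(p)=1+\lim_{Z\to\infty}p\int_0^\infty D_Z(\xi)\sin p\xi\,d\xi .
\label{eq:b}
\end{equation}

Passing to the limit in (ii) and (iii) shows that $p^{-1}\int_p^{2p}|b-1|^2\leq Cp^\theta$ for $p\leq1$, and that $b$ is square integrable. The number
\begin{equation}
c=\int_0^1\left(|b|^2-1\right)\frac{dp}p+\int_1^\infty|b|^2\frac{dp}p
\label{eq:c}
\end{equation}
is therefore finite.

We now divide the integral in Eq.~(\ref{eq:rB}) at $k=M$, $1/(M\ell)$ and $M/\ell$. By (i), the first part tends to $\int_0^M|B[u_0]|^2dk/k$. By (ii), summed over shells with the Cauchy--Schwarz inequality, the second is $q_0^2\ln[1/(M^2\ell)]+O(M^{-\theta/2})$. By (iv), the third tends to $q_0^2\int_{1/M}^M|b|^2dp/p$. By (iii), the fourth is $O(1/M)$. Letting $\ell\to0$ and then $M\to\infty$, the terms in $\ln M$ cancel and
\begin{equation}
\langle r(t)\rangle=\frac{2q_0^2}\pi\,|\sin t|\left[\ln\frac1\ell+c+R(t)\right]+o(1),\qquad\alpha>\tfrac12 .
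\label{eq:res3}
\end{equation}
Here $c$ depends only on $\alpha$, and $R(t)$ only on the initial state. Apart from $\alpha$ and $\kappa$, the shape of the ramp has dropped out. By Eq.~(\ref{eq:ell}), $\ln(1/\ell)=\frac\alpha{2\alpha-1}\ln(1/\tau)+{\rm const}$. This coefficient diverges as $\alpha\to1/2$, where the logarithm gives way to the power law~(\ref{eq:res2}).

The derivation of Eq.~(\ref{eq:res3}) used only Eq.~(\ref{eq:Gb}) with $\bar g=\ell^{-1}(\ell^2/|s|)^\alpha$, the inequalities $\ell^2\leq C\tau$ and $\bar g(-\sigma)\geq1/C$, and the existence of the limit ${\cal G}$. It therefore also covers a ramp with $\alpha>1/2$ that starts at unitarity and is held fixed in laboratory units while the trap is weakened. In oscillator units such a ramp is $g=\tau^{-1/2}F(-t/\tau)$ with $F(1)=0$. The conditions hold with $\ell=\sqrt\tau$ and ${\cal G}(y)=F(-y)$, extended by zero to $y<-1$. In this limit $c$ depends on the whole of $F$, but still not on $u_0$ or $t$.

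\subsection{Linear Ramps}

The generic case of Eq.~(\ref{eq:ramp}) is $\alpha=1$. Then $\ell=\kappa\tau=1/v$, where $v=|da_{\rm s}/dt|$ is the final slope. With $T=1/|y|$, Eq.~(\ref{eq:Q}) becomes
\[
Q=\sqrt\pi\sum_{n=0}^\infty\frac{(-\lambda\sqrt{\pi T})^n}{\Gamma\left(\frac{n+1}2\right)},
\]
and Eq.~(\ref{eq:b3}) gives $|Q|\leq C\min(1,1/T)$. By Eq.~(\ref{eq:hls}), $D_Z$ converges in norm to $\Phi-1$, where
\[
\Phi(\xi)=1-\lambda\int_0^\infty T^{-1/2}Q\,e^{-zT}dT,\qquad z=-i\xi^2/2 .
\]
For large positive $z$ we may integrate term by term. The result is a geometric series with sum $\Phi=(1+\lambda\sqrt{\pi/z})^{-1}$. Both expressions are analytic for ${\rm Re}\,z>0$ and continuous up to the imaginary axis, so
\begin{equation}
\Phi(\xi)=\frac\xi{\xi+i}.
\label{eq:Phi}
\end{equation}
A fast linear ramp thus replaces the $1/r$ singularity of $\psi$ by $1/(r+i\ell)$.

To evaluate $c$ we use the Mellin transform of Eq.~(\ref{eq:b}). For $-1<{\rm Re}\,z<0$,
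\[
\int_0^\infty p^{z-1}(b-1)\,dp=\Gamma(1+z)\cos\frac{\pi z}2\int_0^\infty\xi^{-z-1}(\Phi-1)\,d\xi=\frac{A(z)}z,
\qquad A(z)=\Gamma(1+z)\,e^{-i\pi z/2}\frac{\pi z/2}{\sin(\pi z/2)} .
\]
Since $b=1+O(p)$ at small $p$ and $b=O(p^{-2})$ at large $p$, the same function $A(z)/z$ is the transform of $b$ for $0<{\rm Re}\,z<2$. Parseval's theorem gives
\[
\int_0^\infty p^{2\epsilon-1}|b|^2dp=\frac1{2\pi}\int_{-\infty}^\infty\frac{|A(\epsilon+ix)|^2}{\epsilon^2+x^2}\,dx .
\]
As $\epsilon\to0$ the left-hand side is $1/(2\epsilon)+c+o(1)$. On the right we add and subtract $|A(\epsilon)|^2=1-2\gamma_{\rm E}\epsilon+O(\epsilon^2)$ in the numerator, where $\gamma_{\rm E}$ is Euler's constant. Keeping the part even in $x$ and putting $y=\pi x/2$,
\[
c=-\gamma_{\rm E}+\frac12\int_0^\infty\left[\frac{2y\coth2y}{\sinh^2y}-\frac1{y^2}\right]dy .
\]
The integrand is the sum of $2y/\sinh2y$ and $y\cosh y/\sinh^3y-y^{-2}$, whose integrals are $\pi^2/8$ and $-1/2$. Hence
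\begin{equation}
c=\frac{\pi^2}{16}-\frac14-\gamma_{\rm E},\qquad\alpha=1 .
\label{eq:c1}
\end{equation}

Next we evaluate $R(t)$ for the unitary ground state. In this case $B[u_0]=q_0kJ(k)$, where $J=\int_0^\infty e^{-\chi x^2/2}\sin kx\,dx$ and $\chi=1-i\cot t$. Integration by parts gives $\chi J'+kJ=1$. Since ${\rm Re}\,\chi=1$, it follows that
\[
k|J|^2={\rm Re}(\chi J)-\tfrac12|\chi|^2\,\frac{d|J|^2}{dk}.
\]
The last term integrates to zero over $(0,\infty)$, while
\[
\int_0^MJ\,dk=\int_0^\infty e^{-\chi x^2/2}\,\frac{1-\cos Mx}x\,dx=\ln M+\tfrac12\left(\gamma_{\rm E}+\ln2-\ln\chi\right)+o(1).
\]
For $0<t<\pi$ we have $\ln\chi=-\ln\sin t+i(t-\pi/2)$, and therefore
\begin{equation}
R(t)=\tfrac12\left[\gamma_{\rm E}+\ln(2\sin t)+\left(\tfrac\pi2-t\right)\cot t\right].
\label{eq:R0}
\end{equation}

Combining Eqs.~(\ref{eq:res3}), (\ref{eq:c1}) and (\ref{eq:R0}), and restoring units, we obtain
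\begin{equation}
\frac{\langle r(t)\rangle}{a_{\rm ho}}=\frac4{\pi^{3/2}}\left\{\left[\ln\frac{v\sqrt{2\sin\omega t}}{\omega a_{\rm ho}}+\frac{\pi^2}{16}-\frac14-\frac{\gamma_{\rm E}}2\right]\sin\omega t+\frac{\pi-2\omega t}4\cos\omega t\right\}+o(1).
\label{eq:closed}
\end{equation}
This holds for $0<\omega t<\pi$ and repeats with period $\pi/\omega$. It applies, as $\tau\to0$, to every profile with $\alpha=1$ that starts from the unitary ground state. As a check, the explicit terms tend to $1/\sqrt\pi$ as $t\to0$, which is the mean separation in $u_0$. At $\omega t=\pi/2$ they equal approximately $0.718\,[\ln(v/\omega a_{\rm ho})+0.425]$. The amplitude $7a_{\rm ho}$ estimated in Ref.~\cite{km20} thus corresponds to $v\approx10^4\,\omega a_{\rm ho}$.

One family of ramps with a linear ending can be solved at any speed. Take $a_{\rm s}(t)=-|\sin t|/\ell$ for $-\tau\leq t<0$, with any $\ell>0$ and $\tau<\pi$. In Eq.~(\ref{eq:lens}) choose $L=-\sin t$ and $s=-\cot t$. The coupling $G=\ell$ is then constant, and the end of the ramp is $s\to\infty$. The same device is known to solve the free delta potential of strength proportional to $1/t$~\cite{dodonov}.

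Let $d(k)$ be the coefficients of $w(\cdot,\cot\tau)$ in the states~(\ref{eq:phik}). At large $s$ only the $e^{ikx}$ part of $\varphi_k$ contributes on $x>0$. The large-time form of a free wave packet, which holds in norm, gives
\[
w(x,s)\simeq\frac{e^{ix^2/2s}}{\sqrt{is}}\,\frac{k-i\ell}{\sqrt{k^2+\ell^2}}\,d(k)\,e^{\frac i2k^2\cot\tau},\qquad k=x/s .
\]
On returning to $u$ we have $Ls\to1$ and $k\to r$, and the phase $e^{ix^2/2s}$ cancels the phase in Eq.~(\ref{eq:lens}). Inserting $w(x,\cot\tau)=\sqrt{\sin\tau}\,e^{\frac i2x^2\sin\tau\cos\tau}u_0(x\sin\tau)$ into $d(k)$, and comparing with Eq.~(\ref{eq:mehler}), we find
\begin{equation}
u(r,0)=\frac{r\,u^{\rm uni}(r,\tau)+i\ell\,u^{\rm non}(r,\tau)}{r+i\ell}.
\label{eq:exact}
\end{equation}
Here $u^{\rm uni}$ and $u^{\rm non}$ are the states reached from $u_0$ a time $\tau$ after a sudden quench to unitarity and to $a_{\rm s}=0$, respectively. Equation~(\ref{eq:exact}) is exact, and contains these two quenches as the limits $\ell\to0$ and $\ell\to\infty$. Its factor $r/(r+i\ell)$ is an independent check of Eq.~(\ref{eq:Phi}).

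\subsection{Finite-Range Interactions}

Finally we consider the cut-off proposed in Ref.~\cite{km20}, namely the range of the interaction. Take the potential $\ell^{-2}V(r/\ell)$, where $V(\xi)$ is bounded and vanishes for $\xi>1$. At unitarity its zero-energy solution $\Phi_V$ satisfies $\Phi_V(0)=0$ and $\Phi_V=1$ for $\xi\geq1$. The potential is removed suddenly at $t=0$.

For $r\leq\ell$ the trapped eigenvalue equation, written in $\xi=r/\ell$, differs from the zero-energy equation by $O(\ell^2)$. Its regular solution and the $\xi$ derivative of that solution therefore differ from $\Phi_V$ and $\Phi_V'$ by $O(\ell^2)$, so $u'/u=O(\ell)$ at $r=\ell$. For $r\geq\ell$ the solution is a decaying oscillator function. At the energy of a unitary eigenstate $u_0$, its logarithmic derivative at the origin vanishes and has energy derivative $2/q_0^2\neq0$. Matching the two gives an eigenvalue shifted by $O(\ell)$, with normalized eigenstate
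\[
u=u_0+q_0[\Phi_V(r/\ell)-1]+h,\qquad h(0)=0,\qquad\|h\|+\|h'\|+\|rh\|=O(\sqrt\ell).
\]
By Eq.~(\ref{eq:parseval}), $B=B[u_0]+q_0[b(k\ell)-1]$ up to an error of norm $O(\sqrt\ell)$, where
\begin{equation}
b(p)=\int_0^1\Phi_V'(\xi)\cos p\xi\,d\xi .
\label{eq:bV}
\end{equation}
Both $b$ and $B[u_0]-q_0$ are square integrable, and $b=1+O(p^2)$. Properties (i)--(iv) follow. Equation~(\ref{eq:res3}) therefore holds with $\ell$ equal to the range, and with $c$ given by Eqs.~(\ref{eq:c}) and (\ref{eq:bV}). A finite range removes the divergence even when the quench is instantaneous.

\section{Conclusion}

In this work we have determined the mean separation of two trapped atoms after their interaction is switched off in a short but non-zero time. Whether it is finite depends on how the scattering length reaches zero. For $\alpha<1/2$ the contact survives the ramp and the divergence remains. For $\alpha=1/2$ the separation grows as $\tau^{-1/2}$. For $\alpha>1/2$ it obeys the logarithmic law~(\ref{eq:res3}), as it does after the sudden removal of a finite-range potential. In each case the leading coefficient is proportional to the initial contact.

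Apart from Eq.~(\ref{eq:exact}) these results concern short ramps or short ranges, and we have evaluated $c$ in closed form only for $\alpha=1$. We have not treated an approach to zero from positive $a_{\rm s}$, where the dimer binding energy diverges. Nor have we treated a finite range and a finite ramp time together.

The predictions could be tested by combining a magnetic-field sweep with the separation measurement of Ref.~\cite{guan}. For a linear field sweep, Eq.~(\ref{eq:closed}) requires $\tau\ll\mu a_{\rm bg}^2/\hbar$, with $\ell=\hbar/\mu v$ well above the range of the potential. It is therefore best suited to resonances with a large background scattering length. A slower sweep in a weak trap is described by Eq.~(\ref{eq:res3}) with $\ell=\sqrt{\hbar\tau/\mu}$. Starting from the unitary ground state, the separation at $\omega t=\pi/2$ is then $2\pi^{-3/2}a_{\rm ho}\ln(1/\omega\tau)$, plus a multiple of $a_{\rm ho}$ that does not change as the trap is weakened. On the theoretical side, the three-body divergences of Ref.~\cite{km22} are a natural next problem.

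\end{document}
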